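\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Evasive Walks of Positive Density\\ and the Clairvoyant Demon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A walk on a graph is \emph{evasive} if, with positive probability, it can be scheduled so as never to collide with a simple random walk. Abrams, Landau, Landau, Pommersheim and Zaslow showed that evasive walks exist on all connected graphs except paths, cycles and $K_{1,3}$. We show that every graph with an evasive walk, including $K_4$, has positive edge weights for which almost every trajectory of the weighted random walk is evasive. Every such graph also has an evasive walk that visits all vertices with bounded gaps and with the same frequencies as simple random walk. The weights cannot always be taken equal: we give two graphs that have evasive walks but on which Winkler's clairvoyant demon fails.
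\end{abstract}

\section{Introduction}

Two tokens are placed on a graph $G$, and each is given an infinite walk to follow. (All our graphs are finite, simple and connected.) A demon, who knows both walks in full, moves the tokens one at a time and tries to keep them on different vertices forever. This problem, due to Winkler, grew out of work of Coppersmith, Tetali and Winkler \cite{CTW} on schedulers who cannot see the future. Unless weights are mentioned, a \emph{random walk} will be a simple random walk from a uniformly chosen vertex.

\begin{dfn}
A pair $(R,S)$ of infinite walks is \emph{successful} if some schedule takes tokens $T_R$ and $T_S$ along the whole of $R$ and $S$ with no collision. A fixed walk $S$ is \emph{evasive} if $(R,S)$ is successful with positive probability when $R$ is a random walk. The \emph{demon succeeds} on $G$ if a random walk is evasive with positive probability.
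\end{dfn}

Winkler asked on which graphs the demon succeeds, and conjectured that $K_4$ is one of them; see \cite{Grim}. G\'acs \cite{Gacs}, and later Basu, Sidoravicius and Sly \cite{BSS}, proved success on all sufficiently large complete graphs. If the tokens may also move backward, then $K_4$ is enough \cite{BBS,Wink}. Evasive walks were introduced by Abrams, H.~Landau, Z.~Landau, Pommersheim and Zaslow, who determined where they exist.

\begin{thm}[\cite{ALLPZ}]\label{old}
The graphs with no evasive walk are exactly the paths, the cycles and $K_{1,3}$.
\end{thm}

The walks used to prove this theorem omit a vertex altogether. For a smaller class of graphs, containing no trees, \cite{ALLPZ} constructs evasive walks that visit every vertex infinitely often, though one vertex is visited with density zero. Positive upper density at all vertices is obtained there only on $K_n$ with $n\ge5$. The case of $K_4$ and the question of lower densities are left open.

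We settle these questions on every graph, and show that an evasive walk can itself be sampled from a reversible random walk. Given positive weights on the edges, the \emph{weighted random walk} leaves each vertex along an edge chosen with probability proportional to its weight. A walk has \emph{bounded gaps} if, for some $K$, every $K$ consecutive terms include all the vertices. Our main result is

\begin{thm}\label{main}
For a graph $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is not a path, a cycle or $K_{1,3}$.
\item[(b)] For some positive edge weights, almost every trajectory of the weighted random walk is evasive.
\item[(c)] Some evasive walk has bounded gaps and visits each vertex $u$ with density $\deg(u)/(2|E(G)|)$.
\end{enumerate}
In (b) one may choose any vertex $v$ such that $G-v$ is connected and is not a path, give the edges at $v$ any sufficiently small common weight $\eta>0$, and give all other edges weight $1$.
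\end{thm}

By the ergodic theorem, (b) yields evasive walks in which every finite walk on $G$ occurs with positive density. On $K_4$, (c) gives each vertex density exactly $1/4$.

The construction in \cite{ALLPZ} corresponds to $\eta=0$, and Winkler's question to $\eta=1$. It is natural to hope that Theorem \ref{main} holds with $\eta=1$, which would answer his question for all graphs. This is false. The \emph{paw} is a triangle with a pendant edge, and the \emph{fork} is $K_{1,3}$ with one edge subdivided. Call a walk \emph{normal} if every finite walk occurs in it with the same limiting frequency as in almost every random walk.

\begin{thm}\label{fail}
The demon fails on the paw and on the fork. On each of them, for some $C,\gamma>0$, the probability that a token can be advanced $L$ steps without collision, when both walks are random and independent, is at most $Ce^{-\gamma L}$. Moreover, no normal walk on these graphs is evasive.
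\end{thm}

We know of no earlier example of a graph that has evasive walks and on which the demon fails. Winkler's conjecture for $K_4$ itself remains open, as our argument needs $\eta$ to be very small.

Theorem \ref{main} is proved in Section \ref{sec.evasive}. From \cite{ALLPZ} we take the idea of resting one token on $v$ while the other looks ahead for a way to avoid its next excursion. Letting the second token visit $v$ as well leads to a variant of the Lipschitz embedding theorem of Basu and Sly \cite{BS} and G\'acs \cite{Gacs2}. We prove this variant in full. The proof uses G\'acs's picture of walls crossed through holes, and Basu and Sly's idea of bounding the lower tail of a conditional crossing probability; a restarting argument keeps it short. Analogues of evasive walks for Winkler's compatible sequences problem appear in \cite{KLSV,BS}. Section \ref{sec.collide} proves Theorem \ref{fail}, and Section \ref{sec.variants} discusses two variants.

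\section{Evasive walks}\label{sec.evasive}

As in \cite{ALLPZ}, one finite walk is \emph{allowed} for another if two tokens can be taken from the beginnings to the ends of the two walks with no collision.

\begin{rem}\label{vertex}
If $G$ satisfies (a), there is a vertex $v$ such that $H=G-v$ is connected and is not a path. Indeed, $G$ contains a copy of $K_{1,3}$. If $G$ has at least five vertices, grow this copy into a connected subgraph that misses just one vertex. Otherwise $G$ has four vertices and contains a triangle, and we take $v$ outside the triangle.
\end{rem}

Fix any such $v$. If $\deg v\ge2$, put $o=v$ and $Q=\{v\}$. If $v$ is a leaf, let $o$ be the nearest vertex of degree at least $3$, and let $Q$ be the vertex set of the path from $v$ to $o$. In both cases every edge leaving $Q$ starts at $o$, and the set $N$ of neighbors of $o$ outside $Q$ has at least two elements.

\begin{dfn}
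A \emph{stay} of a walk is a maximal subwalk in $Q$ that includes $v$. A \emph{tour} is the subwalk between two consecutive stays. We write $r^-$ and $r^+$ for the first and last vertices of a tour $r$.
\end{dfn}

The possible tours are the walks in $H$ with both ends in $N$. The tours of a random walk, weighted or not, are i.i.d., since every stay is left through $o$. The next lemma slightly refines a remark in \cite{ALLPZ}.

\begin{lem}\label{dodge}
For every tour $r$ there is a walk $W_r$ in $H$, with both ends outside $Q$, that is allowed for $o\,r\,o$.
\end{lem}

\begin{proof}
A token in $H$ can avoid a token $T$ following any finite walk on $G$. If $H$ contains a cycle, it remains on the cycle and steps to a free neighbor whenever $T$ is about to arrive. Otherwise $H$ contains a $K_{1,3}$, with center $z$ say, and the token rests on its leaves. Whenever $T$ is on a vertex $u\ne z$, the token moves through $z$, if necessary, to a leaf different from $u$ and from the next vertex other than $z$ that $T$ will visit.

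Apply this to the walk that goes straight from $v$ to $o$, follows $r$, and goes straight from $o$ to $v$. Tokens cannot pass each other in $Q$. So the avoiding token is outside $Q$ when $T$ is on $o$ just before and just after $r$. Let $W_r$ be the part of its walk between these moments.
\end{proof}

\subsection{Constructions}

Let $(r_i)_{i\in\Z}$ and $(s_j)_{j\in\Z}$ be independent sequences of tours, each i.i.d. Suppose that certain tours are designated \emph{short} and certain tours \emph{rich}, and let $M$ be a positive integer. We call $(i,j)\in\Z^2$ the \emph{node} in column $i$ and row $j$.

\begin{dfn}\label{open}
A step $(i,j)\to(i',j+1)$ with $i<i'\le i+M$ is \emph{open} if
\begin{enumerate}
\item[(i)] $r_{i'}^-\ne s_j^+$ and $r_{i'}^+\ne s_{j+1}^-$; and
\item[(ii)] either $i'=i+1$, or $s_j$ is rich and $r_{i+1},\dots,r_{i'-1}$ are short.
\end{enumerate}
An \emph{open path} is a sequence of nodes joined by open steps.
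\end{dfn}

The proof of the following proposition is deferred to Section \ref{sec.match}.

\begin{prop}\label{match}
For every $\theta>0$ there are $M$ and $\varepsilon>0$ with the following property. Suppose that for all $f,e\in N$,
\begin{equation}\label{ends}
\Pr(r_0^-=f,\ r_0^+=e)\ge\theta,\qquad
\Pr(s_0^-=f,\ s_0^+=e,\ s_0\text{ is rich})\ge\theta,
\end{equation}
and that
\begin{equation}\label{rare}
\Pr(r_0\text{ is short})\ge1-\varepsilon,\qquad \Pr(s_0\text{ is rich})\ge1-\varepsilon.
\end{equation}
Then with probability at least $1/2$ there is an infinite open path from $(0,0)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{old}, each of (b) and (c) implies (a). Assume (a), and let the $r_i$ have the law of the tours of a random walk $R$. Since $H$ is connected, the first inequality in \eqref{ends} holds for some $0<\theta\le 1/(2|N|^2)$. Take $M$ and $\varepsilon$ from the proposition. Choose a finite set of tours of total probability at least $1-\varepsilon$, and call these short. Let $W$ be a walk in $H$, ending in $N$, that consists of $M$ successive parts, each containing $W_r$ for every short $r$. Call a tour rich if it contains $W$.

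\medskip\noindent\emph{Open paths give schedules.}
Let $S$ have tours $s_j$. The node $(i,j)$ represents the position in which $T_R$ has just reached $v$ after $r_i$, and $T_S$ is on the first vertex of $s_j$. An open step to $(i',j+1)$ is carried out as follows.

For each $r=r_{i+1},\dots,r_{i'-1}$ in turn, hold $T_R$ on $v$ and advance $T_S$ to the copy of $W_r$ in the next part of $W$. As $T_S$ is now outside $Q$, we can advance $T_R$ to the end of its stay. Run the tokens along $o\,r\,o$ and $W_r$, and then advance $T_R$ to $v$.

Next advance $T_S$ to the last vertex of $s_j$. By (i), $T_R$ can finish its stay and step to $r_{i'}^-$. Advance $T_S$ to $v$ and hold it there while $T_R$ runs through $r_{i'}$, however long that tour may be. By (i) again, $T_S$ can finish its stay and step to $s_{j+1}^-$. Finally advance $T_R$ to $v$.

\medskip\noindent\emph{A zero--one law.}
We claim that if the tours $s_0,s_1,\dots$ of $S$ are i.i.d.\ and satisfy \eqref{ends} and \eqref{rare}, then $S$ is almost surely evasive. Let $A_j$ be the event that, given the sequence $s$, an infinite open path starts at $(0,j)$ with positive probability. It depends only on $s_j,s_{j+1},\dots$. The step $(0,j)\to(1,j+1)$ is open with conditional probability at least $\theta$, independently of $r_2,r_3,\dots$, so $A_{j+1}\subseteq A_j$. The $A_j$ have a common probability, at least $1/2$. Hence the tail event $\bigcap_{j\ge0}A_j$ has probability $1$.

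It remains to bring the tokens to the position represented by $(0,0)$. If $S$ begins with a stay, let $R$ start in $N\setminus\{s_0^-\}$ and go straight to $v$. Otherwise $S$ begins with a walk in $H$ ending in $N$, followed by a stay. In that case let $R$ start at $v$ and make one tour whose ends are as required in (i). Either way we have prescribed only finitely many steps of $R$, and the claim follows.

\medskip\noindent\emph{Proof of (b).}
Let $\mu$ be the weights in the statement, and let $\mu(u)$ be the total weight at $u$. All edges from $o$ to $N$ have the same weight. So $s_0^-$ is uniform on $N$, and the probability of a tour $u_1\cdots u_m$ is a constant times
\[
\prod_{l<m}\mu(u_lu_{l+1})\Big/\prod_{l\le m}\mu(u_l).
\]
This is unchanged by reversal, so $s_0^+$ is uniform too.

Since $W$ ends in $N$, a tour is rich exactly when the walk completes $W$ before returning to $v$. As $\eta\to0$, the law of any fixed number of steps from a vertex of $H$ tends to that of simple random walk on $H$. Thus $\Pr(s_0\text{ is rich})\to1$. By the Markov property at the first completion of $W$,
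\[
\Pr(s_0^-=f,\ s_0^+=e,\ \text{rich})
=\Pr(s_0^-=f,\ \text{rich})\,\Pr(s_0^+=e\mid\text{rich})\longrightarrow|N|^{-2}.
\]
So \eqref{ends} and \eqref{rare} hold for all small $\eta$.

\medskip\noindent\emph{Proof of (c).}
For each $(f,e)\in N^2$ fix a rich tour from $f$ to $e$ that uses every edge of $H$. Choose the $s_j$ independently and uniformly from this finite list, and separate them by stays going straight from $o$ to $v$ and back. The resulting walk has bounded gaps. Almost surely it is evasive and traverses each edge $e$ with some density $\rho_e>0$.

When $T_S$ traverses an edge, $T_R$ is on neither end of it. So an evasive walk remains evasive if traversals are replaced by odd numbers of traversals, back and forth along the same edge. For each edge $e$, make these replacements using a bounded sequence of odd numbers with average $1/\rho_e$. The gaps remain bounded, and all edges now have the same density. The density of a vertex is half the sum of the densities of its edges, which proves (c).
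\end{proof}

\subsection{Matching the tours}\label{sec.match}

We now prove Proposition \ref{match}. Throughout, $M$ is sufficiently large in terms of $\theta$, and $\varepsilon=M^{-700}$. Distances are in the maximum norm, and constants in $O(\cdot)$ are absolute. The \emph{slope} of a line is its number of columns per row. We write $\pi(j)$ for the column of a path $\pi$ in row $j$.

\begin{rem}\label{splice}
Suppose that $\pi$ and $\pi'$ are open paths and that $\pi-\pi'$ has opposite signs in rows $j_1<j_2$. Then one can switch from $\pi$ to $\pi'$ between these rows and obtain an open path. This is clear if the paths share a node there. If not, a step of one is nested strictly inside a step of the other. The step from the start of either to the end of the other is then open: (i) depends only on the end of a step, and (ii) is inherited from the longer step.
\end{rem}

Put $\lambda_0=M$, $\lambda_{k+1}=\lceil\lambda_k^{3/2}\rceil$ and $h_k=\lambda_k^{30}$. Let $I_k$ be the closed interval with center $M/2$ and radius $10\sum_{l\ge k}1/\lambda_l$. This radius is at most $1$.

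\begin{dfn}
A \emph{$k$-corridor} is a segment with slope in $I_k$ joining a node, its \emph{foot}, to a node $4h_k$ rows higher. It is \emph{clear} if some open path runs from its first row to its last within horizontal distance $\lambda_k^{28}$ of it. Otherwise it is \emph{blocked}.
\end{dfn}

We will show by induction that
\begin{equation}\tag{$*_k$}
\text{each $k$-corridor is blocked with probability at most }\lambda_k^{-600}.
\end{equation}
When $k$ is fixed we write $\lambda=\lambda_k$ and $h=h_k$. Note that $M\le\lambda$. Let $B_k(z)$ be the set of nodes within distance $\lambda^{47}$ of $z$. It has at most $\lambda^{95}$ nodes, and these are the feet of at most $\lambda^{125}$ $k$-corridors.

To start the induction, consider a $0$-corridor. In each of its rows above the foot, take the first $\lfloor M/4\rfloor$ nodes on or to the right of it. Given $s$, the nodes in one row satisfy (i) independently, each with probability at least $\theta$. If each row has such a node, and all the tours involved are short or rich as appropriate, we obtain an open path \emph{starting at the foot}. The probability of failure is at most
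\begin{equation}\label{base}
4h_0(1-\theta)^{\lfloor M/4\rfloor}+4h_0(M+1)\varepsilon\le M^{-600}.
\end{equation}
This proves $(*_0)$.

If a path $\pi$ is defined in rows $t-h$ and $t+h$, its \emph{anchor} in row $t$ is the midpoint of the chord joining its nodes in these two rows.

\begin{lem}\label{join}
Let $z,z'$ be points in rows $t<t'$, where $4h$ divides $t'-t$. Suppose that the slope of the segment $zz'$ is within $1/\lambda$ of $I_{k+1}$, and that all $k$-corridors with foot within $\lambda^{32}$ of the segment are clear. Then an open path runs from row $t-h$ to row $t'+h$ within $\lambda^{32}$ of the segment.

If $z$ is an anchor of an open path $\pi$, we may require the new path to start on $\pi$. If $z'$ is an anchor of an open path $\pi'$, we may also require it to end on $\pi'$.
\end{lem}

\begin{proof}
Let $\sigma$ be the slope of $zz'$. Join $z$ to $z'$ by a zigzag whose pieces have height $2h$ and slopes alternately $\sigma+\xi$ and $\sigma-\xi$. Choose $\xi\in\{1/\lambda,3/\lambda,5/\lambda\}$ so that the first and last slopes differ by at least $1/\lambda$ from those of the chords of $\pi$ and $\pi'$ respectively, when these are given. Each chord excludes at most one value of $\xi$.

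Extend each piece by $h$ rows at both ends and round its endpoints to the nearest nodes. This gives $k$-corridors lying within $O(\lambda^{31})$ of $zz'$. They are clear, so each extended piece has an open path within horizontal distance $\lambda^{28}+1$.

In the rows $h$ below and $h$ above a corner of the zigzag, the two extended pieces are at least $h/\lambda=\lambda^{29}$ apart, in opposite orders. The same holds for a chord and the piece adjoining it. Apply Remark \ref{splice} in these successive windows of height $2h$.
\end{proof}

\begin{lem}\label{survive}
If $(*_0),\dots,(*_k)$ hold, then with probability at least $1-1/M$ an open path joins $(0,0)$ to row $4h_{k+1}$.
\end{lem}

\begin{proof}
By \eqref{base} and a union bound, outside an event of probability at most $M^{-600}+\sum_l\lambda_l^{-475}\le1/M$, the origin is joined to row $4h_0$, and for each $l\le k$ all $l$-corridors with foot in $B_l(0,0)$ are clear. Given a path from the origin to row $4h_l$, apply Lemma \ref{join} at level $l$ to a segment of slope $M/2$ starting at its anchor in row $h_l$. This yields a path from the origin to row $4h_{l+1}$. The segment needed has diameter $O(\lambda_l^{46})$, so all the feet involved lie in $B_l(0,0)$.
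\end{proof}

The next lemma turns this bound, which does not improve with $k$, into one that does.

\begin{lem}\label{holes}
Assume $(*_0),\dots,(*_k)$, put $n=\lambda^{33}$, and fix a node $(i,j)$. With probability at least $1-\lambda^{-998}$ there are, within distance $\lambda^{37}$ of $(i,j)$, an open path from row $j$ to row $j+2n$ and an open path from column $i$ to column $i+2n$.
\end{lem}

\begin{proof}
For $u\le t$, let $\phi(u,t)$ denote either of the random variables
\[
\Pr\big((0,u)\text{ is joined to row }t\mid s\big),\qquad
\Pr\big((u,0)\text{ is joined to a node of column }t\mid r\big).
\]
In both cases it depends only on terms $u,\dots,t$ of the sequence conditioned on, and $\phi(t,t)=1$. With $\kappa=\theta^2/2$, we claim that
\begin{gather}
\phi(t,t+1)\ge\kappa,\qquad \phi(u,t')\ge\kappa\,\phi(u,t)\,\phi(t,t')\quad(u\le t\le t'),\label{super}\\
\Pr\big(\phi(0,t)<\kappa\text{ for some }0\le t\le2n\big)\le2/M.\label{dip}
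\end{gather}

The first inequality follows from \eqref{ends}, using a step with $i'=i+1$. For rows, the second follows by continuing from the leftmost node reached in row $t$, whose column is a stopping time for $r$. For columns, continue from the lowest node reached in column $t$. Given $r$, the event that this node is in row $m$ depends only on $s_0,\dots,s_{m-1}$ and $s_m^-$. Later steps depend on $s_m$ only through $s_m^+$ and richness, and richness can only help. Given $s_m^-$, the tour $s_m$ is rich with any prescribed last vertex with probability at least $\theta$. So the conditional probability of continuing to column $t'$ is at least $\theta\phi(t,t')$. This proves \eqref{super}.

By Lemma \ref{survive} and Markov's inequality, outside an event of probability at most $2/M$, the conditional probability that the origin is joined to row $2n$ is at least $1/2$. For rows this gives \eqref{dip}. For columns, fix $1\le t\le2n$. A path from the origin to row $2n$ reaches or passes column $t$. It therefore contains a node $(l,m)$ with $1\le t-l\le M$ and with $r_{l+1},\dots,r_{t-1}$ short. Stop at the lowest row containing a reachable node of this kind. As before, only $s_0,\dots,s_{m-1}$ and $s_m^-$ have been exposed, so the step to $(t,m+1)$ is open with conditional probability at least $\theta^2$. Hence $\phi(0,t)\ge\kappa$, and \eqref{dip} follows.

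Now put $u_0=0$. Given $u_l$, let $\tau$ be the first $t\in(u_l,2n]$ with $\phi(u_l,t)<\kappa$. If there is none, stop; otherwise \emph{restart} at $u_{l+1}=\min(\tau+1,2n)$. Let $D$ be the number of restarts. Each search uses only terms that earlier searches have not examined, so \eqref{dip} gives $\Pr(D\ge m)\le(2/M)^m$. Since $\phi(u_l,\tau-1)\ge\kappa$, \eqref{super} gives $\phi(u_l,u_{l+1})\ge\kappa^5$, and then $\phi(0,2n)\ge\kappa^{6D+1}$. Thus for large $M$,
\[
\E\big[\phi(0,2n)^{-1000}\big]\le\kappa^{-1000}\sum_{m\ge0}\big(2\kappa^{-6000}/M\big)^m\le M\le\lambda,
\]
and so $\Pr(\phi(0,2n)<1/\lambda)\le\lambda^{-999}$.

To cross the rows, try the starting nodes $(i+3m\lambda^{34},j)$ for $0\le m<\lambda^2$. To cross the columns, try $(i,j+3m\lambda^{34})$. A crossing has diameter at most $2Mn\le2\lambda^{34}$, so the attempts are independent given $s$ in the first case, and given $r$ in the second. The total probability of failure is at most $2(\lambda^{-999}+e^{-\lambda})\le\lambda^{-998}$.
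\end{proof}

\begin{proof}[Proof of Proposition \ref{match}]
By Lemma \ref{survive} and K\"onig's lemma, it is enough to deduce $(*_{k+1})$ from $(*_0),\dots,(*_k)$. Fix a $(k+1)$-corridor $\Gamma$ with foot $z$, and put $B=B_k(z)$. The diameter of $\Gamma$ is $O(\lambda^{46})$, and the whole construction below takes place well inside $B$.

Two $k$-corridors whose feet differ by more than $\lambda^{32}$ in both coordinates depend on disjoint sets of tours. So, outside an event of probability at most
\[
\lambda^{250}\lambda^{-1200}+\lambda^{95}\lambda^{-998}\le\lambda_{k+1}^{-600},
\]
no two such corridors with feet in $B$ are both blocked, and the conclusion of Lemma \ref{holes} holds at every node of $B$. We show that $\Gamma$ is then clear.

Let $(i^*,j^*)\in B$ be the foot of a blocked $k$-corridor, or any node if there is none. Call column $i^*$ and row $j^*$ the \emph{walls}. Every $k$-corridor whose foot is in $B$ and more than $\lambda^{32}$ from both walls is clear.

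Take a line $\ell$ parallel to $\Gamma$, at horizontal distance at most $\lambda^{41}$ from $\Gamma$ and at least $\lambda^{41}$ from $(i^*,j^*)$. It meets the walls at two points at least $\lambda^{40}$ rows apart. Choose points $q,q'$ of $\ell$ in rows divisible by $4h$, respectively below and above the rows of $\Gamma$ and within $O(\lambda^{40})$ rows of them, each at least $\lambda^{40}$ rows from both meeting points. The \emph{stations} are $q$, $q'$ and those meeting points that lie between them. Since $\ell$ has slope at least $1$, a station is at distance at least $\lambda^{40}$ from any wall that does not contain it.

At a station on a wall, Lemma \ref{holes} supplies a \emph{hole}: an open path, within $O(\lambda^{37})$ of the station, that starts at distance $n$ before the wall and ends at distance $n$ beyond it. A hole spans at least $2n/M\ge2\lambda^{32}$ rows. It therefore has a lower and an upper anchor, in rows divisible by $4h$, within $5h$ rows of its two ends. These anchors are within $6Mh\le\lambda^{32}$ of the ends. So they lie on opposite sides of the wall, more than $2\lambda^{32}$ from it.

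Between consecutive stations draw a segment, from $q$ or an upper anchor to the next lower anchor or $q'$. Its two ends lie on the same side of each wall, at distance more than $2\lambda^{32}$, and hence so does the whole segment. Its ends are within horizontal distance $O(\lambda^{38})$ of $\ell$ and at least $\lambda^{40}/2$ rows apart, so its slope is within $1/\lambda$ of that of $\Gamma$. Lemma \ref{join} thus applies to each segment. It links the holes into one open path, which covers the rows of $\Gamma$ and stays within horizontal distance $\lambda^{41}+O(\lambda^{38})\le\lambda_{k+1}^{28}$ of it.
\end{proof}

\section{Collisions on the paw and the fork}\label{sec.collide}

We will show that on these graphs each token must outrun the other by a constant factor, which is impossible. Label the edges of the paw $ab,ac,bc,cd$, and those of the fork $oa,ob,oc,cd$. In both graphs the \emph{branches} are $\{a\}$, $\{b\}$ and $\{c,d\}$.

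\begin{dfn}
Cut a walk whenever it enters a branch different from the last branch it visited. The pieces, numbered from $0$, are its \emph{sojourns}. A sojourn in $\{a\}$ or $\{b\}$ is given the \emph{letter} $a$ or $b$. A sojourn in $\{c,d\}$ is given the letter $d$ if it visits $d$, and $c$ otherwise.
\end{dfn}

The letters of a random walk form a Markov chain. From $c$ or $d$ it goes to $a$ or $b$ with equal probability. From $a$ it goes to $b,c,d$ with probabilities $1/2$, $(1-p)/2$, $p/2$, and symmetrically from $b$. Here $p=1/3$ for the paw. For the fork $p=1/2+p/6$, so $p=3/5$. The chain is reversible, with stationary law $\frac13(1,1,1-p,p)$. Every statement below is understood to include its mirror image, with $a$ and $b$ exchanged.

Let $x_0,x_1,\dots$ and $y_0,y_1,\dots$ be the letters of $R$ and $S$. Consider a collision-free schedule that brings $T_S$ to its sojourn $n$. For $1\le j\le n$, let $g_j$ be the index of the sojourn of $T_R$ at the moment $T_S$ begins sojourn $j$. For $j<n$, let $\omega_j$ be the word $x_{g_j}\cdots x_{g_{j+1}}$.

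\begin{rem}\label{rules}
For $1\le j<n$:
\begin{itemize}
\item if $y_j=a$, then $\omega_j$ contains no $a$;
\item if $y_j=c$, then $\omega_j$ is the single letter $d$ or a word in $a$ and $b$;
\item if $y_j=d$, then $\omega_j$ contains no $d$, and begins and ends in $\{a,b\}$.
\end{itemize}
Indeed, suppose one token begins a sojourn while the other is making a sojourn in the same branch. The newcomer can enter only if the branch is $\{c,d\}$ and the other token is on $d$. Until the newcomer begins its next sojourn, the other token is trapped behind it, and the newcomer cannot reach $d$.
\end{rem}

In particular, for $2\le j<n$, the letter $x_{g_j}$ belongs to
\begin{equation}\label{where}
\{c,d\},\ \{b,d\},\ \{b\}\quad\text{when}\quad
\{y_{j-1},y_j\}=\{a,b\},\ \{a,c\},\ \{a,d\},\quad\text{respectively.}
\end{equation}
Theorem \ref{fail} rests on the following lemma, which is proved at the end of the section.

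\begin{lem}\label{race}
Let $R$ and $S$ be independent random walks on the paw or the fork, from any starting vertices. The probability that some collision-free schedule brings $T_S$ to its sojourn $n$ before $T_R$ reaches its own sojourn $n$ decays exponentially in $n$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{fail}]
If either token reaches its sojourn $n$, one of them does so first. By Lemma \ref{race} and symmetry, this is possible only with exponentially small probability. At any time, a random walk has probability bounded away from zero of starting a new sojourn within three steps. So for some $\delta>0$ its first $L$ steps include $\delta L$ sojourns, except with exponentially small probability. This gives the bound $Ce^{-\gamma L}$, for all starting vertices.

For a finite walk $U$, let
\[
Z(U)=\max_u\ \E\big[\#\{i: R(1)\cdots R(i)\text{ is allowed for }U\}\ \big|\ R(1)=u\big].
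\]
This bounds the probability that a token can get through $U$. If $U$ is cut at a vertex into $U'$ and $U''$, the Markov property gives $Z(U)\le Z(U')Z(U'')$.

Let $U=u_0\cdots u_L$, and let $\tau_l$ be the first visit of $R$ to $u_l$ at or after time $\tau_{l-1}$, where $\tau_{-1}=1$. By induction on $l$, $T_R$ cannot reach time $\tau_l$ until the other token has left $u_l$. So the count in the definition of $Z(U)$ is at most $\tau_L$, whose second moment is $O(L^2)$ uniformly in $U$. If $U$ consists of $L$ steps of a stationary random walk, the Cauchy--Schwarz inequality now gives $\E Z(U)=O(Le^{-\gamma L/2})$. Fix $L$ with $\E Z(U)\le1/2$. By Jensen's inequality, $\E\log(Z(U)+1/4)<0$.

Let $S$ be normal, and put $U_t=S(t)\cdots S(t+L)$. The averages of $\log(Z(U_t)+1/4)$ over $t$ tend to a negative limit. Hence for some $t\in\{1,\dots,L\}$ we have $\liminf_m\prod_{l<m}Z(U_{t+lL})=0$. By submultiplicativity, $(R,S)$ is successful with probability zero.
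\end{proof}

\begin{proof}[Proof of Lemma \ref{race}]
We bound $g_j$ below by a pointer $P_j$ that does not depend on the schedule. The table assigns \emph{target} words to certain contexts in the sequence $y$, with $y_j$ underlined. Its last three columns, which refer to the paw, are explained below.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|l|c|c|c}
 & context & targets & frequency & mean wait & ends off $d$\\ \hline
1 & $a\underline{d}b$  & $ba,\ bca$  & $1/18$  & $5/2$ & \\
2 & $d\underline{a}b$  & $bc,\ bd$   & $1/18$  & $4$ & $2/3$\\
3 & $c\underline{a}b$  & $bc,\ d$    & $1/9$   & $3\ (0)$ & $5/9\ (0)$\\
4 & $b\underline{a}c$  & $cb,\ d$    & $1/9$   & $3\ (0)$ & $3/4\ (0)$\\
5 & $a\underline{c}b$  & $ba,\ d$    & $1/9$   & $16/7\ (0)$ & $5/7\ (0)$\\
6 & $c\underline{a}d$  & $b$         & $1/27$  & $0\ (2)$ & \\
7 & $ab\underline{a}d$ & $cb,\ db$   & $1/36$  & $4$ & \\
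8 & $cb\underline{a}d$ & $acb,\ db$  & $1/54$  & $5$ & \\
9 & $db\underline{a}d$ & $acb,\ adb$ & $1/108$ & $6$ &
\end{tabular}
\end{center}

For $3\le j\le n-2$, in each context some target occurs in $x$, as consecutive letters, ending at an index in $[g_j,g_{j+1}]$. This follows from Remark \ref{rules} and \eqref{where}. In line 1, $\omega_j$ runs from $b$ to $a$ without $d$; look at its first $a$. In lines 2--5, look at the first letter or the first two letters of $\omega_j$, and in line 6 at the last. In lines 7--9, $\omega_j$ begins with $cb$ or $db$. In lines 8 and 9, moreover, $\omega_{j-1}$ contains no $b$, and it has at least two letters unless $y_{j-2}=c$ and $\omega_{j-1}=d$. When it has at least two letters, it ends with $ac$ or $ad$.

Let $j_0$ be the first $j\ge3$ with $y_j=d$. Let $P_{j_0}$ be the first index at which $x$ has the letter prescribed by \eqref{where}. For $j\ge j_0$, let $P_{j+1}$ be the first index $i\ge P_j$ at which a target for the context of $y_j$ ends. If no line applies, put $P_{j+1}=P_j$. By induction, $P_j\le g_j$ for $j_0\le j<n$ in every schedule, and $x_{P_j}$ satisfies \eqref{where}. We call $P_{j+1}-P_j$ the \emph{wait}.

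Given $y$, each $P_j$ is a stopping time for $x$. In lines 8 and 9 the preceding search guarantees that the pointer starts at the end of a target with its final $b$ removed. Hence the states $(y_{j-2},y_{j-1},y_j,x_{P_j})$ form a finite Markov chain, and the joint law of the wait and the next state depends only on the present state. There is just one recurrent class, as $(b,a,d,b)$ is accessible from every state. We show that the stationary mean wait exceeds $1$. We use repeatedly that $x$ takes $2$ steps on average to reach a given branch from another.

In line 1 the pointer starts on $b$, and the mean wait $t$ satisfies
\[
t=1+\frac{1-p}2\Big(1+\frac t2\Big)+\frac p2(2+t),\qquad\text{so}\qquad t=\frac{2(3+p)}{3-p}.
\]
In lines 2 and 7 we have $t=1+(2+t)/2$, so $t=4$. The mean waits in lines 8 and 9 are at least that in line 7. Counting mirror images, each of the contexts $adb$, $dab$, $bad$ has frequency $p/6$. For the fork these contexts alone contribute at least $(3+4+4)/10>1$.

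For the paw we need the whole table. The frequencies include mirror images. The last column gives the probability that $x_{P_{j+1}}\ne d$, and is $1$ where left blank. Entries in parentheses apply when $x_{P_j}=d$.

In lines 3 and 5, let $t_u$ be the mean remaining wait, and $q_u$ the probability of ending off $d$, when an unfinished search is at the letter $u$. In both lines
\[
t_a=1+\tfrac12t_b+\tfrac13t_c,\quad t_c=1+\tfrac12(t_a+t_b),\quad
q_a=\tfrac12q_b+\tfrac13q_c,\quad q_c=\tfrac12(q_a+q_b).
\]
In line 3 we also have $t_b=1+t_a/2$ and $q_b=1/3+q_a/2$, giving $t_b=3$ and $q_b=5/9$. In line 5 we have instead $t_b=1+t_c/3$ and $q_b=1/2+q_c/3$, giving $t_b=16/7$ and $q_b=5/7$. In line 4, starting from $c$, we have $t=1+(2+2t/3)/2$ and $q=1/2+q/3$, so $t=3$ and $q=3/4$. In lines 8 and 9, either the next letter is $b$, or the mirror image of the search in line 3 or line 2, respectively, must be repeated. Thus $t=1+(3+t)/2$ in line 8 and $t=1+(4+t)/2$ in line 9, giving $5$ and $6$.

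Let $\nu_1,\nu_2,\nu_3$ be the stationary probabilities that $x_{P_j}\ne d$, given that $y_{j-1}y_j$ is $ab$, $ac$, $ca$ respectively. Conditioning on the preceding letter of $y$ gives
\[
\nu_1=\tfrac12\nu_1+\tfrac13\cdot\tfrac59\nu_3+\tfrac16\cdot\tfrac23,\qquad
\nu_2=\tfrac12\cdot\tfrac34\nu_1+\tfrac13\nu_3+\tfrac16,\qquad
\nu_3=\tfrac12\nu_2+\tfrac12\cdot\tfrac57\nu_2.
\]
So $\nu_1=16/45$, $\nu_2=21/50$ and $\nu_3=9/25$. Summing over the nine lines, the stationary mean wait is
\begin{align*}
&\frac5{36}+\frac4{18}+\frac{\nu_3}3+\frac{\nu_1}3+\frac{16\nu_2}{63}
+\frac{2(1-\nu_3)}{27}+\frac4{36}+\frac5{54}+\frac6{108}\\
&\qquad=\frac{375+600+324+320+288+128+300+250+150}{2700}=\frac{547}{540}>1.
\end{align*}

For either graph, truncate the waits at a constant large enough that their stationary mean still exceeds $1$. The states, together with the truncated waits, form a finite Markov chain with one recurrent class. Averages along such a chain deviate from their stationary mean by a fixed amount only with exponentially small probability. Since $j_0$ also has an exponential tail, we have $j_0<n$ and $P_{n-1}\ge n$ except with exponentially small probability. In that case $g_n\ge g_{n-1}\ge n$ in every schedule that brings $T_S$ to its sojourn $n$.
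\end{proof}

\section{Variants}\label{sec.variants}

\subsection{Other opponents}

Theorem \ref{main} need not be confined to evading a simple random walk. Let $G$ satisfy (a), and let $R$ be any Markov chain, started uniformly, whose possible transitions are exactly the edges of $G$ in both directions. Its tours are i.i.d., and every pair of ends has positive probability. The proof used nothing more about their law, so (b) and (c) hold for evasion of $R$. The permissible $\eta$ and the bound on the gaps then depend on the chain.

\subsection{Graphs with four edges}

Theorems \ref{old} and \ref{fail} show that the demon fails on every graph with at most four edges, except possibly the star $K_{1,4}$. Regard the leaves of this star as branches. The sojourns of a random walk then form a random walk on $K_4$. Two tokens cannot make sojourns in the same branch at once, and conversely a schedule on $K_4$ lifts to the star by performing each sojourn without interruption. The one remaining case is therefore equivalent to Winkler's conjecture.

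\end{document}
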